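\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\thet}{th}
\DeclareMathOperator{\thab}{thab}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rank}{rank}

\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\thg}{\thet_{\Gamma}}
\newcommand{\tg}{\theta_{\Gamma}}

\begin{document}

\title[A semidefinite sandwich theorem]{A semidefinite sandwich theorem and sharper capacity bounds for non-commutative graphs}
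\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We associate with every non-commutative graph a theta body that is given by linear matrix inequalities, and use it to strengthen the Sandwich Theorem of Boreland, Todorov and Winter. The corresponding Lov\'asz number is the value of a semidefinite programme, is multiplicative, and bounds the zero-error capacity from above. It never exceeds their parameters $\theta$ and $\hat{\theta}$, or the bound $\tilde{\vartheta}$ of Duan, Severini and Winter. For a random non-commutative graph in $M_d$ it is bounded by a constant, while $\hat{\theta}$, $\tilde{\vartheta}$ and the Haemers bound are at least of order $d$. We also decide whether $\theta = \hat{\theta}$: the equality fails in $M_3$, but $\hat{\theta}\leq\theta^2$ always holds, and this estimate is sharp at every integer value of $\theta$.
\end{abstract}

\maketitle

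\tableofcontents

\section{Introduction}\label{s_intro}

The zero-error capacity of a classical channel is the growth rate of the independence numbers of the strong powers of its confusability graph $G$ \cite{shannon}. Lov\'asz \cite{lo} bounded it by a multiplicative parameter $\theta(G)$ that can be computed by semidefinite programming. Behind this number lies a convex body $\thab(G)$. Gr\"otschel, Lov\'asz and Schrijver \cite{gls} placed it between the vertex packing polytope and its fractional relaxation, and showed that its anti-blocker is $\thab(G^c)$.

For a quantum channel, the role of $G$ is played by an operator system $\cl S\subseteq M_d$, called a \emph{non-commutative graph}. Duan, Severini and Winter \cite{dsw} bounded its zero-error capacity $c_0(\cl S)$ by the value $\tilde{\vartheta}(\cl S)$ of a semidefinite programme. Their bound remains valid under entanglement assistance, and for this reason it equals $d^2$ on the noiseless channel, whose capacity is $d$. Bounds of rank type are given by the subcomplexity $\beta(\cl S)$ \cite{lpt, stahlke} and by the Haemers bound $\cl H(\cl S)$ of Gribling and Li \cite{gl}. Boreland, Todorov and Winter \cite{btw} introduced a theta corner $\thet(\cl S)$, together with convex corners $\ap(\cl S)$, $\cp(\cl S)$ and $\fp(\cl S)$ generated by the abelian, the clique and the full projections. They proved the sandwich theorems
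\begin{equation}\label{eq_old}
\ap(\cl S)\subseteq \cp(\cl S)^{\sharp}\subseteq \fp(\cl S)^{\sharp}
\quad\mbox{and}\quad
\ap(\cl S)\subseteq \thet(\cl S)\subseteq \fp(\cl S)^{\sharp},
\end{equation}
defined two Lov\'asz numbers $\theta(\cl S)\leq\hat{\theta}(\cl S)$, and showed that $c_0(\cl S)\leq\hat{\theta}(\cl S)\leq\beta(\cl S)$. Both numbers are defined by an optimisation over a non-convex set of channels. It was left open in \cite{btw} whether $\theta$ is submultiplicative, whether it bounds the capacity, and whether $\theta=\hat{\theta}$.

The general theory of non-commutative convex corners was subsequently developed in \cite{btw2}. Vrana \cite{vrana} proved, non-constructively, that the Lov\'asz number has an additive, multiplicative and monotone extension to non-commutative graphs that equals $d$ on the noiseless channel. Recently, Li and Li \cite{ll} found multiplicative semidefinite bounds, expressed through the Kraus space of a channel, for the larger capacity assisted by no-signalling correlations.

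Our first aim is to improve both the sandwich theorems and the capacity bound of \cite{btw}. We define a convex corner $\thg(\cl S)$ which, like its anti-blocker, is described by linear matrix inequalities, and prove that
\begin{equation}\label{eq_new}
\ap(\cl S)\subseteq \thg(\cl S)\subseteq \thet(\cl S)\cap 2\cp(\cl S)^{\sharp}.
\end{equation}
The maximum of the trace over $\thg(\cl S)$ is
$$\tg(\cl S)=\min\left\{\|Y^{\Gamma}\| : Y\in\cl S\otimes M_d,\ Y\geq\Omega\right\},$$
where $\Gamma$ is the partial transpose and $\Omega$ is the unnormalised maximally entangled state. This parameter is an explicit extension of the kind considered by Vrana, and
\begin{equation}\label{eq_cap}
c_0(\cl S)\leq\tg(\cl S)\leq\min\left\{\theta(\cl S),\tilde{\vartheta}(\cl S)\right\}.
\end{equation}
The programme for $\tg$ has the same feasible set as the dual programme for $\tilde{\vartheta}$ in \cite{dsw}. The idea of using the norm of the partial transpose as a multiplicative bound for expectations in product states is taken from Montanaro \cite{mo}. Partial transposes also appear in Stahlke's versions of the Schrijver and Szegedy numbers \cite{stahlke} and in the converse bounds of \cite{wxd}. Our second aim is to determine the relation between $\theta$ and $\hat{\theta}$.

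Section \ref{s_def} contains the necessary background. In Section \ref{s_corner} we identify the anti-blocker of $\thg(\cl S)$ and prove (\ref{eq_new}). We also show that no theta body compatible with tensor products can always be contained in $\cp(\cl S)^{\sharp}$, and hence that none is self-dual under complementation. Section \ref{s_cap} is devoted to (\ref{eq_cap}). In Section \ref{s_two} we show that $\theta$ is submultiplicative and that
$$\theta(\cl S)\leq\hat{\theta}(\cl S)\leq\theta(\cl S)^2,$$
and we construct, for every $k\in\bb{N}$, non-commutative graphs with $c_0=\theta=k$ and $\hat{\theta}$ arbitrarily close to $k^2$. This answers \cite[Question 7.1]{btw} in the negative.

In Section \ref{s_random} we show that the gain over the earlier capacity bounds is typically of the largest possible order. For a random operator system of half the dimension of $M_d$, the parameter $\tg$ is bounded independently of $d$, while $\hat{\theta}$, $\tilde{\vartheta}$, $\beta$ and $\cl H$ improve the trivial estimate $c_0\leq d$ by at most a constant factor. On classical graphs $\tg$ is the Lov\'asz number, so there it can still exceed the Haemers bound. Some remaining questions are listed in Section \ref{s_oq}.

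\section{Definitions and basic properties}\label{s_def}

We follow the notation of \cite{btw}. We write $[d]=\{1,\dots,d\}$ and let $(e_i)$ be the canonical basis of $\bb{C}^d$. Inner products are linear in the first variable, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert-Schmidt norm. For selfadjoint $X$, the notation $\pm X\leq R$ means that $-R\leq X\leq R$.

A \emph{non-commutative graph} is a selfadjoint subspace $\cl S\subseteq M_d$ containing $I$. Its Hilbert-Schmidt orthogonal complement is $\cl S^{\perp}$, and $\cl S^c=\cl S^{\perp}+\bb{C}I$. For a graph $G$ on $[d]$, we let $\cl S_G$ be the span of the matrices $e_xe_y^*$ with $x$ and $y$ equal or adjacent. We write $\cl S_d$ for the space of matrices in $M_d$ with constant diagonal.

An orthonormal family $(\xi_i)$ is \emph{$\cl S$-independent} (resp. an \emph{$\cl S$-clique}) if $\xi_i\xi_j^*$ lies in $\cl S^{\perp}$ (resp. in $\cl S$) for all $i\neq j$. The projection onto its span is then called \emph{$\cl S$-abelian} (resp. \emph{$\cl S$-clique}). A projection $P$ is \emph{$\cl S$-full} if $PM_dP\subseteq\cl S$. The largest size of an $\cl S$-independent family is $\alpha(\cl S)$, and
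$c_0(\cl S)=\lim_{n}\alpha(\cl S^{\otimes n})^{1/n}$.

A \emph{convex corner} is a non-empty closed convex set $\cl A\subseteq M_d^+$ that is hereditary: if $0\leq B\leq A$ and $A\in\cl A$ then $B\in\cl A$. The \emph{anti-blocker} of a set $\cl A\subseteq M_d^+$ is
$$\cl A^{\sharp}=\{B\in M_d^+ : \Tr(AB)\leq 1\mbox{ for all }A\in\cl A\}.$$
Every convex corner satisfies $\cl A^{\sharp\sharp}=\cl A$ \cite{btw2}. The convex corners generated by the $\cl S$-abelian, the $\cl S$-clique and the $\cl S$-full projections are $\ap(\cl S)$, $\cp(\cl S)$ and $\fp(\cl S)$. One has $\cp(\cl S)=\ap(\cl S^c)$. The maximum of the trace over $\cp(\cl S)^{\sharp}$ is denoted by $\kappa(\cl S)$.

Let $\fr{C}(\cl S)$ be the set of quantum channels $\Phi : M_d\to M_k$, $k\in\bb{N}$, whose Kraus operators satisfy $A_p^*A_q\in\cl S$ for all $p,q$. Set
$$\fr{P}(\cl S)=\{\Phi^*(\sigma) : \Phi\in\fr{C}(\cl S),\ \sigma\geq0,\ \Tr(\sigma)\leq1\},\qquad \thet(\cl S)=\fr{P}(\cl S)^{\sharp},$$
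$$\theta(\cl S)=\max_{T\in\thet(\cl S)}\Tr(T),\qquad
\hat{\theta}(\cl S)=\inf\left\{\|A^{-1}\| : A\in\fr{P}(\cl S)\mbox{ invertible}\right\},$$
and let $\beta(\cl S)$ be the least output dimension of a channel in $\fr{C}(\cl S)$. By \cite[Corollary 4.8 and Theorem 5.2]{btw},
\begin{equation}\label{eq_chain}
\alpha(\cl S)\leq\theta(\cl S)\leq\hat{\theta}(\cl S)\leq\beta(\cl S)\leq d.
\end{equation}
A \emph{homomorphism} from $\cl S$ to $\cl T$ is a quantum channel whose Kraus operators satisfy $A_p^*\cl TA_q\subseteq\cl S$ for all $p,q$. We write $\cl S\to\cl T$ if one exists.

On a tensor product of two matrix algebras, $\Tr_1$ and $\Tr_2$ trace out the first and the second factor, and the \emph{partial transpose} is given by $(A\otimes B)^{\Gamma}=A\otimes B^{\rm t}$. Note that $\Tr(X^{\Gamma}Y)=\Tr(XY^{\Gamma})$. For a rectangular matrix $K$, let
$$v_K=\sum_p Ke_p\otimes e_p,\qquad \Omega_K=v_Kv_K^*,\qquad \Omega=\Omega_I.$$
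Then $\langle v_K,v_L\rangle=\Tr(L^*K)$, and $\Omega^{\Gamma}$ is the flip $F$, a selfadjoint unitary. For matrices of compatible sizes,
\begin{equation}\label{eq_conj}
\begin{gathered}
(B\otimes\bar{C})v_K=v_{BKC^*},\\
\left((B\otimes\bar{C})Y(B\otimes\bar{C})^*\right)^{\Gamma}=(B\otimes C)Y^{\Gamma}(B\otimes C)^*,
\end{gathered}
\end{equation}
where $\bar{C}$ is the entrywise conjugate of $C$. By \cite[Theorem 9]{dsw},
\begin{equation}\label{eq_dsw}
\tilde{\vartheta}(\cl S)=\min\left\{\|\Tr_1(Y)\| : Y\in\cl S\otimes M_d,\ Y\geq\Omega\right\}.
\end{equation}
The Haemers bound \cite{gl} is
$$\cl H(\cl S)=\min\Big\{\rank(B) : m\in\bb{N},\ B=(B_{i,j})\in M_m(\cl S),\ \sum_{i}B_{i,i}=I\Big\}.$$

\begin{lemma}\label{l_basic}
(i) If $s\in[0,1]$ then $\Omega_{sK+(1-s)L}\leq s\Omega_K+(1-s)\Omega_L$.

(ii) If $\pm X_1\leq R_1$ and $\pm X_2\leq R_2$ then $\pm X_1\otimes X_2\leq R_1\otimes R_2$.

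(iii) If $Y\in(M_d\otimes M_d)^+$ then $\pm Y^{\Gamma}\leq I\otimes\Tr_1(Y)^{\rm t}$.

(iv) If $0\leq B\leq A$ then there exists $C$ with $AC^*=B$ and $CAC^*\leq B$.
\end{lemma}

\begin{proof}
(i) The difference of the two sides is $s(1-s)\Omega_{K-L}$.

(ii) The operator $2(R_1\otimes R_2\pm X_1\otimes X_2)$ equals
$$(R_1+X_1)\otimes(R_2\pm X_2)+(R_1-X_1)\otimes(R_2\mp X_2).$$

(iii) We may assume that $Y=\Omega_K$. Then $\Tr_1(Y)^{\rm t}=K^*K$ and, by (\ref{eq_conj}), $Y^{\Gamma}=(I\otimes K^*)F(I\otimes K)$.

(iv) Let $C=BA^{-1}$, with the inverse taken on the range of $A$, which contains the range of $B$. Then $AC^*=B$, and $CAC^*=BA^{-1}B\leq B$ because $\|B^{1/2}A^{-1}B^{1/2}\|=\|A^{-1/2}BA^{-1/2}\|\leq1$.
\end{proof}

\section{The semidefinite Lov\'asz corner}\label{s_corner}

Throughout this section, $\cl S\subseteq M_d$ is a non-commutative graph.

\subsection{Definition and duality}

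A vector $t$ belongs to $\thab(G)$ precisely when $tt^*$ is dominated by a matrix that has diagonal $t$ and vanishes on the edges of $G$ \cite{gls, ls}. The following definition is modelled on this description, applied to $G$ and to $G^c$.

\begin{definition}\label{d_main}
(i) The set $\thg(\cl S)$ consists of all $T\in M_d^+$ for which there exist $Z,R_+,R_-\in(M_d\otimes M_d)^+$ such that
$$\Omega_T\leq Z,\qquad Z-(R_+-R_-)^{\Gamma}\in\cl S^{\perp}\otimes M_d,\qquad \Tr_1(R_++R_-)\leq T.$$

(ii) The set $\fr{Q}(\cl S)$ consists of all $A\in M_d^+$ for which there exists $Y$ such that
$$\Omega_A\leq Y,\qquad Y\in\cl S\otimes M_d,\qquad \pm Y^{\Gamma}\leq I\otimes A.$$
We call $(Z,R_+,R_-)$ a \emph{certificate} for $T$, and $Y$ a \emph{certificate} for $A$.
\end{definition}

\begin{lemma}\label{l_members}
(i) If $T\in\thg(\cl S)$ and $A\in\fr{Q}(\cl S)$ then $\Tr(AT)\leq1$.

(ii) Every $\cl S$-abelian projection belongs to $\thg(\cl S)$.

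(iii) If $\sigma\in M_d^+$ and $\Tr(\sigma)\leq1$ then $\sigma\in\fr{Q}(\cl S)$.

(iv) If $Q$ is an $\cl S$-clique projection then $\frac12Q\in\fr{Q}(\cl S)$.
\end{lemma}

\begin{proof}
(i) With certificates as in Definition \ref{d_main},
\begin{align*}
\Tr(AT)^2&=\Tr(\Omega_A\Omega_T)\leq\Tr(YZ)=\Tr\left(Y^{\Gamma}(R_+-R_-)\right)\\
&\leq\Tr\left((I\otimes A)(R_++R_-)\right)\leq\Tr(AT).
\end{align*}

(ii) Let $P=\sum_i\xi_i\xi_i^*$, where $(\xi_i)$ is $\cl S$-independent. Then $v_P=\sum_i\xi_i\otimes\bar{\xi}_i$. The operator $R=\sum_i\xi_i\xi_i^*\otimes\xi_i\xi_i^*$ satisfies $\Tr_1(R)=P$ and
$$\Omega_P-R^{\Gamma}=\sum_{i\neq j}\xi_i\xi_j^*\otimes\bar{\xi}_i\bar{\xi}_j^*\in\cl S^{\perp}\otimes M_d.$$
Thus $(\Omega_P,R,0)$ is a certificate for $P$.

(iii) For every $K\in M_d$, the Cauchy-Schwarz inequality gives
$$|\langle v_K,v_{\sigma}\rangle|^2=|\Tr(\sigma K)|^2\leq\Tr(K^*K\sigma)=\langle(I\otimes\sigma^{\rm t})v_K,v_K\rangle.$$
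Hence $I\otimes\sigma^{\rm t}$ is a certificate for $\sigma$.

(iv) Let $Q=\sum_p\eta_p\eta_p^*$, where $(\eta_p)$ is an $\cl S$-clique, and set
$$Y=I\otimes Q^{\rm t}+\sum_{p\neq q}\eta_p\eta_q^*\otimes\bar{\eta}_p\bar{\eta}_q^*\in\cl S\otimes M_d.$$
Then $Y-\Omega_Q=\sum_p(I-\eta_p\eta_p^*)\otimes\bar{\eta}_p\bar{\eta}_p^*\geq0$. The operator $Y^{\Gamma}-I\otimes Q=\sum_{p\neq q}\eta_p\eta_q^*\otimes\eta_q\eta_p^*$ is a selfadjoint contraction supported by $Q\otimes Q$, so $0\leq Y^{\Gamma}\leq2I\otimes Q$. Thus $\frac14Y$ is a certificate for $\frac12Q$.
\end{proof}

\begin{lemma}\label{l_corners}
The sets $\thg(\cl S)$ and $\fr{Q}(\cl S)$ are compact convex corners.
\end{lemma}

\begin{proof}
Convexity follows from Lemma \ref{l_basic} (i). Rank one projections are $\cl S$-abelian, so Lemma \ref{l_members} shows that both sets are non-empty and consist of contractions. Certificates are uniformly bounded, since $\|Y^{\Gamma}\|\leq1$, $\Tr(R_++R_-)\leq d$ and $\Tr(Z)=\Tr(R_+-R_-)$. Hence both sets are compact.

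Suppose that $A$ belongs to one of the two sets and $0\leq B\leq A$. Choose $C$ as in Lemma \ref{l_basic} (iv). In a certificate for $A$, conjugate $Y$ or $Z$ by $I\otimes\bar{C}$, and $R_{\pm}$ by $I\otimes C$. By (\ref{eq_conj}), the result is a certificate for $B$.
\end{proof}

\begin{theorem}\label{th_dual}
We have $\thg(\cl S)^{\sharp}=\fr{Q}(\cl S)$ and $\fr{Q}(\cl S)^{\sharp}=\thg(\cl S)$.
\end{theorem}

\begin{proof}
The second identity follows from the first by taking anti-blockers. By Lemma \ref{l_members}, $\frac1dI\in\fr{Q}(\cl S)\subseteq\thg(\cl S)^{\sharp}$. The invertible elements of $\thg(\cl S)^{\sharp}$ are therefore dense in it, and it suffices to show that every such element $A$ lies in $\fr{Q}(\cl S)$.

Consider the problem of minimising $s$ over pairs $(s,X)$, where $s\in\bb{R}$ and $X\in\cl S\otimes M_d$ is selfadjoint, subject to $X\geq\Omega_A$ and $\pm X^{\Gamma}\leq sI\otimes A$. It is strictly feasible, as one sees by taking for $X$ a large multiple of the identity. By compactness, the minimum is attained at some pair $(t,Y)$, and $t>0$. The operator $t^{-2}Y$ is a certificate for $t^{-1}A$. Since $\fr{Q}(\cl S)$ is hereditary, it remains to prove that $t\leq1$.

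By strong duality for semidefinite programmes, there exist $Z,R_{\pm}\geq0$ such that the affine function
$$(s,X)\mapsto s-\Tr\left(Z(X-\Omega_A)\right)-\sum_{\pm}\Tr\left(R_{\pm}(sI\otimes A\mp X^{\Gamma})\right)$$
has infimum $t$, and hence is identically equal to $t$. Writing $\rho=\Tr_1(R_++R_-)$, we obtain
\begin{equation}\label{eq_kkt}
\Tr(A\rho)=1,\qquad Z-(R_+-R_-)^{\Gamma}\in\cl S^{\perp}\otimes M_d,\qquad\langle Zv_A,v_A\rangle=t.
\end{equation}
At $(t,Y)$, the three traces are non-negative and so must vanish. Thus
$$ZY=Z\Omega_A\quad\mbox{and}\quad Y^{\Gamma}R_{\pm}=\pm t(I\otimes A)R_{\pm}.$$

Define $T\in M_d$ by $v_T=Zv_A$, so that $ZY=v_Tv_A^*$. For $C\in M_d$, the operator $Y(I\otimes C^{\rm t})$ lies in $\cl S\otimes M_d$ and has partial transpose $(I\otimes C)Y^{\Gamma}$. Therefore
$$\Tr(ATC)=\Tr\left(ZY(I\otimes C^{\rm t})\right)=\Tr\left((I\otimes C)Y^{\Gamma}(R_+-R_-)\right)=t\Tr(A\rho C).$$
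Since $C$ is arbitrary and $A$ is invertible, $T=t\rho\geq0$. By (\ref{eq_kkt}) and the Cauchy-Schwarz inequality, $\Omega_T=Zv_Av_A^*Z\leq tZ$. It follows that $(tZ,tR_+,tR_-)$ is a certificate for $T$. Hence $T\in\thg(\cl S)$ and $t=\Tr(AT)\leq1$.
\end{proof}

\subsection{The sandwich theorem}

We first describe the behaviour of the two corners under tensor products and homomorphisms.

\begin{proposition}\label{p_func}
Let $\cl S$ and $\cl T$ be non-commutative graphs.

(i) If $A\in\fr{Q}(\cl S)$ and $A'\in\fr{Q}(\cl T)$ then $A\otimes A'\in\fr{Q}(\cl S\otimes\cl T)$.

(ii) If $T\in\thg(\cl S)$ and $T'\in\thg(\cl T)$ then $T\otimes T'\in\thg(\cl S\otimes\cl T)$.

(iii) If $\Phi$ is a homomorphism from $\cl S$ to $\cl T$ then $\Phi^*(\fr{Q}(\cl T))\subseteq\fr{Q}(\cl S)$ and $\Phi(\thg(\cl S))\subseteq\thg(\cl T)$.
\end{proposition}

\begin{proof}
In (i) and (ii) we interchange the two middle tensor factors, so that $v_K\otimes v_{K'}=v_{K\otimes K'}$.

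(i) By Lemma \ref{l_basic} (ii), the tensor product of two certificates is a certificate.

(ii) Let $(Z,R_+,R_-)$ and $(Z',R'_+,R'_-)$ be certificates for $T$ and $T'$, and set $R''_{\pm}=R_+\otimes R'_{\pm}+R_-\otimes R'_{\mp}$. Then
$$R''_+\pm R''_-=(R_+\pm R_-)\otimes(R'_+\pm R'_-).$$
With $W=(R_+-R_-)^{\Gamma}$ and $W'=(R'_+-R'_-)^{\Gamma}$, we have
$$Z\otimes Z'-(R''_+-R''_-)^{\Gamma}=(Z-W)\otimes Z'+W\otimes(Z'-W').$$
An elementary tensor is orthogonal to $\cl S\otimes\cl T$ if its first factor lies in $\cl S^{\perp}$ or its second factor lies in $\cl T^{\perp}$. Hence $(Z\otimes Z',R''_+,R''_-)$ is a certificate for $T\otimes T'$.

(iii) Let $A_1,\dots,A_m$ be Kraus operators of $\Phi$, and let $V$ be the isometry given by $V\xi=\sum_pA_p\xi\otimes e_p$. Then $V^*(\cl T\otimes M_m)V\subseteq\cl S$. Let $B\in\fr{Q}(\cl T)$. We have $I_m\in\fr{Q}(M_m)$, with certificate $\Omega$. By (i), $B\otimes I_m$ belongs to $\fr{Q}(\cl T\otimes M_m)$; let $Y$ be a certificate. By (\ref{eq_conj}), $(V\otimes\bar{V})^*Y(V\otimes\bar{V})$ is a certificate for $V^*(B\otimes I_m)V=\Phi^*(B)$. This proves the first inclusion, and the second follows from Theorem \ref{th_dual}.
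\end{proof}

\begin{theorem}\label{th_sand}
Let $\cl S$ be a non-commutative graph. Then
$$\ap(\cl S)\subseteq\thg(\cl S)\subseteq\thet(\cl S)\cap2\cp(\cl S)^{\sharp}\subseteq\fp(\cl S)^{\sharp}.$$
\end{theorem}

\begin{proof}
The first inclusion follows from Lemmas \ref{l_members} (ii) and \ref{l_corners}. A channel $\Phi : M_d\to M_k$ in $\fr{C}(\cl S)$ is a homomorphism from $\cl S$ to $\bb{C}I_k$. Lemma \ref{l_members} (iii) and Proposition \ref{p_func} (iii) thus give $\fr{P}(\cl S)\subseteq\fr{Q}(\cl S)$. By Lemmas \ref{l_members} (iv) and \ref{l_corners}, $\frac12\cp(\cl S)\subseteq\fr{Q}(\cl S)$. Taking anti-blockers yields the second inclusion. The third is part of (\ref{eq_old}).
\end{proof}

We next check that $\thg$ is a quantisation of $\thab$. Let $\cl D_d$ be the algebra of diagonal matrices and $\Delta : M_d\to\cl D_d$ the conditional expectation. We regard $\thab(G)$ as a subset of $\cl D_d^+$.

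\begin{theorem}\label{th_cons}
If $G$ is a graph on $[d]$ then
$$\cl D_d\cap\thg(\cl S_G)=\Delta(\thg(\cl S_G))=\thab(G).$$
\end{theorem}

\begin{proof}
By \cite[Theorem 4.5]{btw}, $\Delta(\thet(\cl S_G))=\thab(G)$. In view of Theorem \ref{th_sand}, we only need to show that $\thab(G)\subseteq\thg(\cl S_G)$. By \cite[Corollary 3.4]{gls}, $\thab(G)$ is generated, as a closed convex hereditary subset of $\cl D_d^+$, by the matrices
$$T=\sum_xt_xe_xe_x^*,\qquad t_x=|\langle c,b_x\rangle|^2,$$
where $\|c\|\leq1$ and the $b_x$ are unit vectors with $b_x\perp b_y$ for adjacent $x$ and $y$. Given such a $T$, define an operator $L$ on $\bb{C}^d\otimes\bb{C}^d$ by $L(e_x\otimes e_y)=\delta_{x,y}\langle c,b_x\rangle b_x$. Then $L^*c=v_T$, so $\Omega_T\leq L^*L$. Let $R=\sum_xt_xe_xe_x^*\otimes e_xe_x^*$. The operator $L^*L-R^{\Gamma}$ is a combination of the tensors $e_xe_y^*\otimes e_xe_y^*$ with $x$ and $y$ distinct and non-adjacent. Thus $(L^*L,R,0)$ is a certificate for $T$.
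\end{proof}

\subsection{An obstruction to self-duality}

Theorem \ref{th_dual} plays the role of the classical duality between $\thab(G)$ and $\thab(G^c)$, a non-commutative form of which was asked for in \cite[Section 7]{btw}. One might hope for a theta body whose anti-blocker is literally the theta body of $\cl S^c$, or at least for one that satisfies Theorem \ref{th_sand} without the factor $2$. Neither is compatible with the product rule of Proposition \ref{p_func} (i), from which the capacity bound will be derived.

\begin{proposition}\label{p_nogo}
Suppose that a convex corner $\cl A(\cl S)\supseteq\ap(\cl S)$ is assigned to each non-commutative graph $\cl S$, and that $A\otimes B\in\cl A(\cl S\otimes\cl T)^{\sharp}$ whenever $A\in\cl A(\cl S)^{\sharp}$ and $B\in\cl A(\cl T)^{\sharp}$. Then, for $\cl S=\cl S_2$ or for $\cl S=\bb{C}I_6$, we have $\cl A(\cl S)\not\subseteq\cp(\cl S)^{\sharp}$ and $\cl A(\cl S)^{\sharp}\neq\cl A(\cl S^c)$.
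\end{proposition}

\begin{proof}
In $M_3$, let $D=e_1e_1^*-e_2e_2^*$ and $U=e_1e_2^*+e_2e_3^*+e_3e_1^*$. The matrix
$$M=\frac18\begin{pmatrix}4I+3D&2U\\2U^*&4I-3D\end{pmatrix}\in M_2\otimes M_3$$
is, after a permutation of the basis, equal to
$$\frac18\begin{pmatrix}7&2\\2&7\end{pmatrix}\oplus\frac18\begin{pmatrix}1&2\\2&4\end{pmatrix}\oplus\frac18\begin{pmatrix}4&2\\2&1\end{pmatrix}.$$
Hence $M\geq0$, and $\langle Mc,c\rangle=\frac98$ for some unit vector $c\in\bb{C}^6$. Let $f_1,f_2,f_3$ be an orthonormal basis of eigenvectors of $U$, and set
$$\xi_i=\sum_{x=1}^2e_x\otimes M^{1/2}(e_x\otimes f_i)\in\bb{C}^2\otimes\bb{C}^6.$$
For $X=(X_{x,y})\in\cl S_2$, we have
$$\langle(X\otimes I)\xi_j,\xi_i\rangle=\left\langle\left(X_{1,1}I+\tfrac14X_{1,2}U+\tfrac14X_{2,1}U^*\right)f_j,f_i\right\rangle.$$
Thus $(\xi_i)$ is orthonormal and $P=\sum_i\xi_i\xi_i^*$ is $(\cl S_2\otimes\bb{C}I_6)$-abelian. Moreover,
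$$\Tr\left(P(I_2\otimes cc^*)\right)=\sum_{x,i}|\langle e_x\otimes f_i,M^{1/2}c\rangle|^2=\tfrac98>1.$$
Consequently, $I_2\notin\cl A(\cl S_2)^{\sharp}$ or $cc^*\notin\cl A(\bb{C}I_6)^{\sharp}$. Both operators are clique projections, so $\cp(\cl S)\not\subseteq\cl A(\cl S)^{\sharp}$ for one of the two non-commutative graphs. Since $\cp(\cl S)=\ap(\cl S^c)\subseteq\cl A(\cl S^c)$, both claims follow.
\end{proof}

\section{The capacity bound}\label{s_cap}

For a non-commutative graph $\cl S$, let $\tg(\cl S)=\max\{\Tr(T) : T\in\thg(\cl S)\}$.

\begin{theorem}\label{th_param}
Let $\cl S\subseteq M_d$, $\cl T_1$ and $\cl T_2$ be non-commutative graphs.

(i) $\tg(\cl S)=\min\{\|Y^{\Gamma}\| : Y\in\cl S\otimes M_d,\ Y\geq\Omega\}$.

(ii) $\tg(\cl T_1\otimes\cl T_2)=\tg(\cl T_1)\tg(\cl T_2)$.

(iii) $\tg(\cl T_1\oplus\cl T_2)=\tg(\cl T_1)+\tg(\cl T_2)$.

(iv) If $\cl T_1\to\cl T_2$ then $\tg(\cl T_1)\leq\tg(\cl T_2)$.

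(v) $\tg(\cl S_G)=\theta(G)$ for every graph $G$, and $\tg(\bb{C}I_d)=d$.
\end{theorem}

\begin{proof}
By Theorem \ref{th_dual}, for $t>0$ we have
\begin{equation}\label{eq_gauge}
\tg(\cl S)\leq t\ \Longleftrightarrow\ t^{-1}I\in\fr{Q}(\cl S).
\end{equation}

(i) For $Y\in\cl S\otimes M_d$, the operator $t^{-2}Y$ is a certificate for $t^{-1}I$ precisely when $Y\geq\Omega$ and $\|Y^{\Gamma}\|\leq t$.

(ii) One inequality follows from (\ref{eq_gauge}) and Proposition \ref{p_func} (i), and the other from Proposition \ref{p_func} (ii).

(iii) Let $P_1$ and $P_2$ be the projections onto the two summands of the underlying space, and extend by zero all operators associated with a summand. A certificate for $\tg(\cl T_i)^{-1}I\in\fr{Q}(\cl T_i)$ shows that $\tg(\cl T_i)^{-1}P_i\in\fr{Q}(\cl T_1\oplus\cl T_2)$. Hence $\Tr(TP_i)\leq\tg(\cl T_i)$ for all $T\in\thg(\cl T_1\oplus\cl T_2)$, which gives one inequality. Conversely, if $(Z_i,R_{i,+},R_{i,-})$ is a certificate for $T_i\in\thg(\cl T_i)$, then
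$$\left(Z_1+Z_2+v_{T_1}v_{T_2}^*+v_{T_2}v_{T_1}^*,\ R_{1,+}+R_{2,+},\ R_{1,-}+R_{2,-}\right)$$
is a certificate for $T_1+T_2$, because off-diagonal blocks are orthogonal to $\cl T_1\oplus\cl T_2$.

(iv) follows from Proposition \ref{p_func} (iii), since channels preserve the trace.

(v) The first claim follows from Theorem \ref{th_cons}. The second follows from Theorem \ref{th_sand} and (\ref{eq_chain}), since $\alpha(\bb{C}I_d)=d$.
\end{proof}

\begin{theorem}\label{th_cap}
Let $\cl S$ be a non-commutative graph. Then
$$c_0(\cl S)\leq\tg(\cl S)\leq\min\left\{\theta(\cl S),\ \tilde{\vartheta}(\cl S),\ 2\kappa(\cl S)\right\}.$$
In particular, $\theta(\cl S)$ is an upper bound for the zero-error capacity.
\end{theorem}

\begin{proof}
Theorem \ref{th_sand} gives $\alpha\leq\tg\leq\min\{\theta,2\kappa\}$. By Theorem \ref{th_param} (ii), $\alpha(\cl S^{\otimes n})\leq\tg(\cl S)^n$ for every $n$. Finally, $\|Y^{\Gamma}\|\leq\|\Tr_1(Y)\|$ for $Y\geq0$ by Lemma \ref{l_basic} (iii), so (\ref{eq_dsw}) and Theorem \ref{th_param} (i) give $\tg\leq\tilde{\vartheta}$.
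\end{proof}

\noindent{\bf Remark. } In the terminology of \cite{vrana}, Theorem \ref{th_param} says that $\tg$ is a point of the asymptotic spectrum of non-commutative graphs that extends the Lov\'asz number with exponent $1$, the least possible exponent.

\medskip

The next proposition shows that the factor $2$ in Theorems \ref{th_sand} and \ref{th_cap} cannot be lowered.

\begin{proposition}\label{p_sd}
(i) If $\cl S$ is a proper operator subsystem of $M_2$ then $\tg(\cl S)=\theta(\cl S)=\hat{\theta}(\cl S)=2$.

(ii) If $d\geq2$ then $\tg(\cl S_d)=2$ and $\kappa(\cl S_d)=1$.
\end{proposition}

\begin{proof}
(i) The space $\cl S^{\perp}$ contains a non-zero selfadjoint matrix of trace zero. After a unitary conjugation, this matrix is a multiple of $e_1e_2^*-e_2e_1^*$, and then $\cl S$ consists of symmetric matrices. If $Y\in\cl S\otimes M_2$ and $Y\geq\Omega$, it follows that $Y^{\Gamma}=Y^{\rm t}$, and so $\|Y^{\Gamma}\|\geq\|\Omega\|=2$. Thus $\tg(\cl S)\geq2$, and we conclude by Theorem \ref{th_cap} and (\ref{eq_chain}).

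(ii) The canonical basis is an $\cl S_d$-clique, so $\kappa(\cl S_d)\leq1$. The inclusion of $\bb{C}^2$ in $\bb{C}^d$ shows that $\cl S_2\to\cl S_d$. Hence $2\leq\tg(\cl S_d)\leq2\kappa(\cl S_d)\leq2$.
\end{proof}

\section{The relation between $\theta$ and $\hat{\theta}$}\label{s_two}

\subsection{A quadratic bound}

The number $\hat{\theta}(\cl S)^{-1}$ is the supremum of the least eigenvalue $\lambda_{\min}$ over $\fr{P}(\cl S)$. The following formula, an instance of the duality for convex corners studied in \cite{btw2}, shows that $\theta$ differs from $\hat{\theta}$ by the passage to a convex hull.

\begin{lemma}\label{l_minimax}
For every non-commutative graph $\cl S$,
$$\theta(\cl S)^{-1}=\sup\{\lambda_{\min}(B) : B\in\conv(\fr{P}(\cl S))\}.$$
Consequently, $\theta(\cl S\otimes\cl T)\leq\theta(\cl S)\theta(\cl T)$ for all $\cl S$ and $\cl T$.
\end{lemma}

\begin{proof}
Since $\thet(\cl S)=\fr{P}(\cl S)^{\sharp}$, we have $\theta(\cl S)^{-1}=\min_{\rho}\sup_B\Tr(\rho B)$, where $\rho$ runs over the states and $B$ over $\conv(\fr{P}(\cl S))$. The states form a compact convex set, so the minimax theorem gives the formula. The tensor product of an element of $\fr{P}(\cl S)$ and an element of $\fr{P}(\cl T)$ lies in $\fr{P}(\cl S\otimes\cl T)$. The same is then true of the convex hulls, and $\lambda_{\min}$ is multiplicative on tensor products of positive matrices.
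\end{proof}

We compare $\theta$ and $\hat{\theta}$ by means of the programme obtained from (\ref{eq_dsw}) by tracing out the other factor:
$$\check{\vartheta}(\cl S)=\min\left\{\|\Tr_2(Y)\| : Y\in\cl S\otimes M_d,\ Y\geq\Omega\right\}.$$

\begin{theorem}\label{th_square}
For every non-commutative graph $\cl S\subseteq M_d$,
$$\hat{\theta}(\cl S)\leq\check{\vartheta}(\cl S)\leq\theta(\cl S)^2.$$
\end{theorem}

\begin{proof}
A family of operators $A_1,\dots,A_m : \bb{C}^d\to\bb{C}^k$ corresponds to a single operator $L : \bb{C}^d\otimes\bb{C}^m\to\bb{C}^k$ through $L(\xi\otimes e_p)=A_p\xi$. Since $L^*L=\sum_{p,q}A_p^*A_q\otimes e_pe_q^*$, the $A_p$ are Kraus operators of a channel $\Phi\in\fr{C}(\cl S)$ precisely when $L^*L\in\cl S\otimes M_m$ and $\Tr_2(L^*L)=I$. For $c\in\bb{C}^k$, let $K$ be the matrix with columns $A_p^*c$. Then
\begin{equation}\label{eq_LK}
L^*c=v_K\quad\mbox{and}\quad\Phi^*(cc^*)=KK^*.
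\end{equation}

Let $Y$ attain the minimum $t=\check{\vartheta}(\cl S)$. After adding to it the positive element $\frac1d(tI-\Tr_2(Y))\otimes I$ of $\cl S\otimes M_d$, we may assume that $\Tr_2(Y)=tI$. Then $L=t^{-1/2}Y^{1/2}$ defines a channel $\Phi\in\fr{C}(\cl S)$. Since $v_Iv_I^*\leq Y$, we have $v_I=Y^{1/2}c$ for some $c$ with $\|c\|\leq1$. By (\ref{eq_LK}), $\Phi^*(cc^*)=t^{-1}I$, and hence $\hat{\theta}(\cl S)\leq t$.

For the second inequality, note that
\begin{equation}\label{eq_ptr}
\Tr_2\left((I\otimes C)X(I\otimes C)^*\right)\leq\|C\|^2\Tr_2(X)\quad\mbox{whenever }X\geq0.
\end{equation}
Let $\cl B$ be the set of all $B\in M_d^+$ for which some $Y\in\cl S\otimes M_d$ satisfies $Y\geq\Omega_B$ and $\Tr_2(Y)\leq I$. By Lemma \ref{l_basic} (i), $\cl B$ is convex. Let $B=\Phi^*(cc^*)$, where $\Phi\in\fr{C}(\cl S)$ and $\|c\|\leq1$, and let $L$ and $K$ be as in (\ref{eq_LK}). Then $\Omega_K\leq L^*L$ and $KK^*=B\leq I$. By (\ref{eq_conj}) and (\ref{eq_ptr}), the operator $Y=(I\otimes\bar{K})L^*L(I\otimes\bar{K})^*$ shows that $B\in\cl B$. It follows that $\conv(\fr{P}(\cl S))\subseteq\cl B$.

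Now let $B\in\cl B$ be invertible, with $Y$ as in the definition of $\cl B$. Conjugating $Y$ by $I\otimes\bar{B}^{-1}$ gives an element of $\cl S\otimes M_d$ that dominates $\Omega$. By (\ref{eq_ptr}), $\check{\vartheta}(\cl S)\leq\lambda_{\min}(B)^{-2}$. Lemma \ref{l_minimax} completes the proof.
\end{proof}

The next corollary answers \cite[Question 7.6]{btw} when $d$ is a square, and up to an error smaller than $1$ in general. Its upper bound is the dense coding construction (compare \cite[Theorem V.2]{lpt}).

\begin{corollary}\label{c_sd}
For every $d$, we have $\sqrt{d}\leq\theta(\cl S_d)\leq\hat{\theta}(\cl S_d)\leq\lceil\sqrt{d}\,\rceil$. Moreover, $\tilde{\vartheta}(\cl S_d)\geq d$, and $\theta(\cl S_d^{\otimes n})^{1/n}\geq\sqrt{d}$ for every $n$.
\end{corollary}

\begin{proof}
Let $Y\in\cl S_d\otimes M_d$ and $Y\geq\Omega$. The diagonal entry of $Y$ at $e_i\otimes e_j$ does not depend on $i$, and it is at least $1$ when $i=j$. Thus $\Tr(Y)\geq d^2$, and both partial traces of $Y$ have norm at least $d$. The lower bounds follow from (\ref{eq_dsw}), Theorem \ref{th_square} and the inclusion $\cl S_d^{\otimes n}\subseteq\cl S_{d^n}$.

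Let $r=\lceil\sqrt{d}\,\rceil$, and choose unitaries $U_1,\dots,U_d\in M_r$ that are orthogonal in the Hilbert-Schmidt inner product. Define $A_p : \bb{C}^d\to\bb{C}^r$, $p\in[r]$, by $A_pe_x=r^{-1/2}U_xe_p$. Then $\sum_pA_p^*A_p=I$, and every diagonal entry of $A_p^*A_q$ equals $\delta_{p,q}/r$. Hence $\beta(\cl S_d)\leq r$, and (\ref{eq_chain}) applies.
\end{proof}

\noindent{\bf Remark. } Together with Proposition \ref{p_sd}, this shows that the ratio $\theta/\tg$ is unbounded, even if $\theta$ is regularised over tensor powers. It also shows that there is no constant $C$ such that $\thet(\cl S)\subseteq C\cp(\cl S)^{\sharp}$ for all $\cl S$.

\subsection{Sharpness of the bound}

The following example rests on the fact that one state cannot have large weight at many widely separated spectral scales. A similar principle underlies the bounds on entanglement transformations in \cite{hw}.

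\begin{theorem}\label{th_gap}
Let $r_1\leq\dots\leq r_k$ be positive integers and
$$\cl S=\left\{X_1\oplus\dots\oplus X_k : X_l\in M_{r_l},\ \frac{\Tr(X_1)}{r_1}=\dots=\frac{\Tr(X_k)}{r_k}\right\}.$$
Then $\alpha(\cl S)=c_0(\cl S)=\tg(\cl S)=\theta(\cl S)=k$, while
$$\hat{\theta}(\cl S)\geq\frac{k^2}{1+\epsilon},\quad\mbox{where}\quad\epsilon=\sum_{l=2}^k\frac{r_{l-1}}{r_l}.$$
\end{theorem}

\begin{proof}
Let $P_l$ be the projection onto the $l$-th summand $H_l=\bb{C}^{r_l}$. Choosing a unit vector in each summand shows that $\alpha(\cl S)\geq k$. Fix $l$ and, for $p\in[r_l]$, define
$$A_p : H_l\oplus H_l^{\perp}\to\bb{C}\oplus(H_l^{\perp}\otimes\bb{C}^{r_l}),\qquad A_p(\xi\oplus\eta)=\langle\xi,e_p\rangle\oplus r_l^{-1/2}(\eta\otimes e_p).$$
Then $A_p^*A_q=e_pe_q^*\oplus\delta_{p,q}r_l^{-1}I\in\cl S$ and $\sum_pA_p^*A_p=I$. The corresponding channel $\Phi$ satisfies $\Phi^*(1\oplus0)=P_l$. Hence $\Tr(TP_l)\leq1$ for all $T\in\thet(\cl S)$ and all $l$, so $\theta(\cl S)\leq k$. The first claim now follows from Theorem \ref{th_cap}.

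Now let $\Phi\in\fr{C}(\cl S)$ be arbitrary, with Kraus operators $A_1,\dots,A_m$. Set $\tau_l=r_l^{-1}P_l$ and $\lambda_l=\|\Phi(\tau_l)\|$. By the definition of $\cl S$, the matrix
$$\omega=\left(\Tr(\tau_lA_p^*A_q)\right)_{p,q}\in M_m$$
does not depend on $l$. It is positive and has trace $1$. Let $\omega_1\geq\omega_2\geq\dots$ be its eigenvalues, continued by zeros.

Fix $l$, choose a unit vector $c$ with $\langle\Phi(\tau_l)c,c\rangle=\lambda_l$, and set
$$B=\left(\Tr(\tau_lA_p^*cc^*A_q)\right)_{p,q}.$$
Then $\Tr(B)=\lambda_l$, and $0\leq B\leq\omega$ because $cc^*\leq I$. The matrix $B$ is a Gram matrix of the vectors $r_l^{-1/2}P_lA_p^*c$, so it has the same non-zero eigenvalues as $r_l^{-1}P_l\Phi^*(cc^*)P_l$. Thus $B$ has rank at most $r_l$, and its $j$-th largest eigenvalue is at most $\min\{r_l^{-1},\omega_j\}$. With $r_0=0$, we obtain
$$\lambda_l\leq\frac{r_{l-1}}{r_l}+\sum_{r_{l-1}<j\leq r_l}\omega_j.$$
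Summing over $l$ gives $\sum_l\lambda_l\leq1+\epsilon$.

The operators $A_p^*A_q$ are block diagonal, so $\Phi(\tau_l)\Phi(\tau_{l'})=0$ for $l\neq l'$. Hence $T=\sum_l\lambda_l^{-1}\tau_l$ satisfies $\Phi(T)\leq I$. If $\sigma\geq0$, $\Tr(\sigma)\leq1$ and $\Phi^*(\sigma)$ is invertible, then $\Tr(T\Phi^*(\sigma))\leq1$, and therefore
$$\left\|\Phi^*(\sigma)^{-1}\right\|\geq\Tr(T)=\sum_{l}\lambda_l^{-1}\geq\frac{k^2}{\sum_l\lambda_l}\geq\frac{k^2}{1+\epsilon}.$$
Taking the infimum over $\Phi$ and $\sigma$ completes the proof.
\end{proof}

\begin{corollary}\label{c_gap}
(i) For every $k\in\bb{N}$, $\sup\{\hat{\theta}(\cl S) : \theta(\cl S)=k\}=k^2$.

(ii) The equality $\theta(\cl S)=\hat{\theta}(\cl S)$ holds for all non-commutative graphs $\cl S\subseteq M_d$ if and only if $d\leq2$.
\end{corollary}

\begin{proof}
(i) Combine Theorem \ref{th_square} with Theorem \ref{th_gap} for $r_l=n^{l}$, and let $n\to\infty$.

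(ii) For $d\leq2$, use Proposition \ref{p_sd} (i), together with (\ref{eq_chain}) and $\beta(M_d)=1$. For $d\geq3$, take $k=2$, $r_1=1$ and $r_2=d-1$. Then $\theta(\cl S)=2$ and $\hat{\theta}(\cl S)\geq4(d-1)/d\geq\frac83$.
\end{proof}

\section{Random non-commutative graphs}\label{s_random}

In this section, $d\geq3$ is odd. Let $\bb{H}_0$ be the real Hilbert space of selfadjoint matrices of trace zero in $M_d$; its dimension $D=d^2-1$ is even. We consider the non-commutative graph
\begin{equation}\label{eq_random}
\cl S=\bb{C}I+E+iE,
\end{equation}
where $E$ is a uniformly distributed subspace of $\bb{H}_0$ of dimension $D/2$. Random operator systems of this kind were studied in \cite{cw}. We use the following standard facts, for which we refer to \cite{as}: the Sudakov-Fernique inequality, Gaussian concentration for Lipschitz functions, Wigner's semicircle law, and the bound $O(\sqrt{n})$ for the expected norm of a standard Gaussian selfadjoint $n\times n$ matrix.

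We regard linear maps between matrix algebras as operators between Hilbert spaces, and write $\Lambda^*$, $\|\Lambda\|_2$ and $\tr(\Lambda)$ for their adjoint, Hilbert-Schmidt norm and trace. Let $\cl V$ be the real Hilbert space of linear maps on $M_d$ that preserve selfadjointness, with $\langle\Lambda,\Lambda'\rangle=\tr(\Lambda^*\Lambda')$. For operators $V,W : \bb{C}^d\to\bb{C}^k\otimes\bb{C}^m$, set
$$\Psi_{V,W}(X)=\Tr_1(VXW^*)\quad\mbox{and}\quad\Psi_V=\Psi_{V,V}.$$
As $V$ runs over the isometries, $\Psi_V$ runs over the channels from $M_d$ to $M_m$ with at most $k$ Kraus operators. Define a seminorm on $\cl V$ by
$$\nu(\Lambda)=\sup\left\{|\langle\Lambda,\Psi_V^*\Psi_V\rangle| : V\mbox{ an isometry from }\bb{C}^d\mbox{ to }\bb{C}^{2d}\otimes\bb{C}^{2d^2}\right\}.$$

\begin{lemma}\label{l_polar}
Let $\Lambda=\Lambda^*\in\cl V$, let $m\in\bb{N}$, and let $\Psi_1,\Psi_2 : M_d\to M_m$ be quantum channels. Then $|\tr(\Lambda\Psi_1^*\Psi_2)|\leq3\nu(\Lambda)$.
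\end{lemma}

\begin{proof}
By convexity in each variable, we may assume that $\Psi_1$ and $\Psi_2$ are extreme channels. By \cite[Theorem 5]{choi}, each then has at most $d$ Kraus operators. The ranges of all these operators span a space of dimension at most $2d^2$, so we may take $m=2d^2$. The channels $\Psi_1$, $\Psi_2$ and $\Psi_0=\frac12(\Psi_1+\Psi_2)$ all occur in the definition of $\nu$. Since $\Lambda=\Lambda^*$,
$$2\tr(\Lambda\Psi_1^*\Psi_2)=4\tr(\Lambda\Psi_0^*\Psi_0)-\tr(\Lambda\Psi_1^*\Psi_1)-\tr(\Lambda\Psi_2^*\Psi_2),$$
and the claim follows.
\end{proof}

\begin{lemma}\label{l_width}
If $g$ is a standard Gaussian vector in $\cl V$ then $\bb{E}\,\nu(g)\leq15d^2$.
\end{lemma}

\begin{proof}
Set $k=2d$ and $m=2d^2$. Consider the pairs $(a,b)$ of diagonal matrices $a\in M_k$ and $b\in M_m$, each of trace at most $2d$, whose diagonal entries are positive integer multiples of $d/k$ and $d/m$, respectively. Their number is $\binom{2k}{k}\binom{2m}{m}\leq4^{k+m}$. Let $\cl W_{a,b}$ be the set of isometries $V : \bb{C}^d\to\bb{C}^k\otimes\bb{C}^m$ such that $\Tr_2(VV^*)$ is diagonal, $\Tr_2(VV^*)\leq a$ and $\Tr_1(VV^*)\leq b$.

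Multiplying $V$ on the left by a tensor product of two unitaries does not change $\Psi_V^*\Psi_V$. In this way we can diagonalise both partial traces of $VV^*$. Each has trace $d$, so rounding their entries up places $V$ in some $\cl W_{a,b}$. Therefore $\nu(g)$ is the maximum of $N\leq2\cdot4^{k+m}$ random variables of the form
\begin{equation}\label{eq_sup}
\sup\left\{\pm\langle g,\Psi_V^*\Psi_V\rangle : V\in\cl W_{a,b}\right\}.
\end{equation}

Fix $(a,b)$. Let $V,V'\in\cl W_{a,b}$, and let $U : \bb{C}^d\to\bb{C}^k\otimes\bb{C}^m$ be any operator. Write $V\xi=\sum_pe_p\otimes V_p\xi$, and similarly for $U$, so that $\Psi_{U,V}(X)=\sum_pU_pXV_p^*$. The $V_p$ are mutually orthogonal in the Hilbert-Schmidt inner product, and $\|V_p\|_2^2\leq a_{p,p}$. The Schwarz inequality for the unital completely positive map $\Psi_{V'}^*$ gives
$$\|\Psi_{V'}^*(X)\|_2^2\leq\Tr\left(\Psi_{V'}(I)XX^*\right)\leq\|b^{1/2}X\|_2^2,\qquad X\in M_m.$$
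Consequently,
\begin{align*}
\|\Psi_{V'}^*\Psi_{U,V}\|_2^2&\leq\Big\|\sum_pb^{1/2}U_p\otimes\bar{V}_p\Big\|_2^2\\
&=\sum_p\|b^{1/2}U_p\|_2^2\,\|V_p\|_2^2\leq\|(a\otimes b)^{1/2}U\|_2^2.
\end{align*}
The same bound holds for $\Psi_{V'}^*\Psi_{V,U}$, since $\Psi_{V,U}(X)=\Psi_{U,V}(X^*)^*$. For $V,W\in\cl W_{a,b}$ we have $\Psi_V-\Psi_W=\Psi_{V-W,V}+\Psi_{W,V-W}$ and
$$\Psi_V^*\Psi_V-\Psi_W^*\Psi_W=\Psi_V^*(\Psi_V-\Psi_W)+\left(\Psi_W^*(\Psi_V-\Psi_W)\right)^*.$$
It follows that
$$\|\Psi_V^*\Psi_V-\Psi_W^*\Psi_W\|_2\leq4\|(a\otimes b)^{1/2}(V-W)\|_2.$$

Let $h$ be a $km\times d$ matrix whose entries have independent standard Gaussian real and imaginary parts. Since $\|V\|_2=\sqrt{d}$, the Sudakov-Fernique inequality bounds the expectation of (\ref{eq_sup}) by
\begin{align*}
4\,\bb{E}\sup_{V}{\rm Re}\Tr\left(h^*(a\otimes b)^{1/2}V\right)&\leq4\sqrt{d}\;\bb{E}\|(a\otimes b)^{1/2}h\|_2\\
&\leq4\sqrt{d}\sqrt{2d\Tr(a)\Tr(b)}\leq12d^2.
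\end{align*}

For a channel $\Psi$, we have $\Tr(\Psi(X)\Psi(X'))=\Tr((X\otimes X')(\Psi^*\otimes\Psi^*)(F))$. Hence $\|\Psi^*\Psi\|_2=\|(\Psi^*\otimes\Psi^*)(F)\|_2\leq d$, the latter matrix being a contraction in $M_{d^2}$. Each variable (\ref{eq_sup}) is thus a $d$-Lipschitz function of $g$. By Gaussian concentration, $\bb{E}\,\nu(g)\leq12d^2+d\sqrt{2\log N}$. Since $\log N\leq4d^2$ for $d\geq3$, the proof is complete.
\end{proof}

\begin{theorem}\label{th_random}
For every $\delta>0$ there exists $C>0$ with the following property. For every odd $d\geq3$, with probability at least $1-\delta$, the non-commutative graph (\ref{eq_random}) satisfies
$$\tg(\cl S)\leq C,\qquad\min\left\{\hat{\theta}(\cl S),\tilde{\vartheta}(\cl S),\beta(\cl S),\cl H(\cl S)\right\}\geq\frac{d}{C},\qquad\theta(\cl S)\geq\sqrt{\frac{d}{C}}.$$
\end{theorem}

\begin{proof}
Let $O\in\cl V$ be the selfadjoint map that vanishes at $I$, equals $\id$ on $E$ and equals $-\id$ on $\bb{H}_0\ominus E$. Let $\Pi(X)=\frac1d\Tr(X)I$. Then $O+\Pi$ equals $\id$ on $\cl S$ and $-\id$ on $\cl S^{\perp}$.

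We first estimate $O$ by comparison with a standard Gaussian vector $g$ in $\cl V$. Write $J(\Lambda)=(\Lambda\otimes\id)(\Omega)$, and consider the seminorm
$$\fr{n}(\Lambda)=\|J(\Lambda)\|+\|J(\Lambda)^{\Gamma}\|+d^{-1}\nu(\Lambda).$$
The maps $\Lambda\mapsto J(\Lambda)$ and $\Lambda\mapsto J(\Lambda)^{\Gamma}$ are isometries from $\cl V$ onto the selfadjoint part of $M_{d^2}$, so $J(g)$ and $J(g)^{\Gamma}$ are standard Gaussian selfadjoint matrices. Together with Lemma \ref{l_width}, this gives $\bb{E}\,\fr{n}(g)\leq C_0d$ for an absolute constant $C_0$.

Let $g_0$ be the orthogonal projection of $g$ onto the space of selfadjoint maps that vanish at $I$. It is a standard Gaussian symmetric operator on $\bb{H}_0$. Its eigenvalues $\lambda_1\geq\dots\geq\lambda_D$ are independent of its eigenspaces, which are uniformly distributed. We may therefore take $E$ to be the sum of the eigenspaces of $\lambda_1,\dots,\lambda_{D/2}$. Averaging over the orthogonal maps that preserve $E$, and using $\bb{E}\tr(g_0)=0$, we find that
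$$\bb{E}(g\mid E)=\bb{E}(g_0\mid E)=\mu O,\quad\mbox{where}\quad\mu=\frac1D\,\bb{E}\sum_{j=1}^{D/2}(\lambda_j-\lambda_{D+1-j})>0.$$
By the semicircle law and Fatou's lemma, $\mu\geq\gamma d$ for an absolute constant $\gamma>0$. Jensen's inequality gives $\bb{E}\,\fr{n}(O)\leq C_0/\gamma$. Hence, with probability at least $1-\delta$, we have $\fr{n}(O)\leq C_1:=C_0/(\gamma\delta)$. We assume this from now on.

\smallskip

\noindent{\it The parameter $\tg$.} The map $\id+O$ takes values in $\cl S$, so the operator $Y=\Omega+J(O)+C_1I$ lies in $\cl S\otimes M_d$. We have $Y\geq\Omega$ and $\|Y^{\Gamma}\|\leq1+2C_1$. Thus $\tg(\cl S)\leq1+2C_1$.

\smallskip

\noindent{\it The parameter $\tilde{\vartheta}$.} Let $Y\in\cl S\otimes M_d$ and $Y\geq\Omega$. The map $\id-O-\Pi$ takes values in $\cl S^{\perp}$, and $J(\Pi)=\frac1dI$. Hence
$$d^2\leq\Tr(Y\Omega)=\Tr\left(YJ(O+\Pi)\right)\leq(C_1+1)\Tr(Y)\leq(C_1+1)d\,\|\Tr_1(Y)\|.$$
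By (\ref{eq_dsw}), $\tilde{\vartheta}(\cl S)\geq d/(C_1+1)$.

\smallskip

\noindent{\it The parameters $\hat{\theta}$, $\beta$ and $\theta$.} Let $A=\Phi^*(\sigma)\in\fr{P}(\cl S)$ be invertible, and let $A_1,\dots,A_m$ be Kraus operators of $\Phi$. Define isometries $V$ and $W$ by
$$V\xi=\sum_pA_p\xi\otimes e_p,\qquad W=(\sigma^{1/2}\otimes I)VA^{-1/2}.$$
The map $\Lambda=\Psi_V^*\Psi_W$ has Kraus operators $K_{i,j}=V^*(e_ie_j^*\otimes I)W$, and $\sum_{i,j}(\sigma^{1/2})_{i,j}K_{i,j}=A^{1/2}$. Since $\|\sigma^{1/2}\|_2\leq1$, the Cauchy-Schwarz inequality gives
$$\tr(\Lambda)=\sum_{i,j}|\Tr(K_{i,j})|^2\geq\Tr(A^{1/2})^2\geq\frac{d^2}{\|A^{-1}\|}.$$
On the other hand, $\Psi_V^*(e_pe_q^*)=A_p^*A_q$, so $\Lambda$ takes values in $\cl S$ and $\Lambda=(O+\Pi)\Lambda$. By Lemma \ref{l_polar},
$$\tr(\Lambda)=\tr(O\Psi_V^*\Psi_W)+\tfrac1d\Tr\left(\Psi_V(I)\Psi_W(I)\right)\leq3C_1d+d.$$
Thus $\hat{\theta}(\cl S)\geq d/(3C_1+1)$. The bounds for $\beta$ and $\theta$ follow from (\ref{eq_chain}) and Theorem \ref{th_square}.

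\smallskip

\noindent{\it The parameter $\cl H$.} Let $r=\lfloor d/4\rfloor$. A matrix $B$ in the definition of $\cl H(\cl S)$ has a non-zero diagonal block. It therefore suffices to show that, almost surely, $\cl S$ contains no non-zero matrix of rank at most $r$; we may assume that $r\geq1$. Such matrices form a projective variety of dimension $D-(d-r)^2$ that does not contain $I$. Its image in the $(D-1)$-dimensional projective space of $M_d/\bb{C}I$ is a variety of codimension at least $(d-r)^2-1\geq D/2$. The space $\cl S/\bb{C}I$ has projective dimension $D/2-1$. The subspaces of this dimension that meet the image form a proper algebraic subset of the complex Grassmannian. The real Grassmannian is Zariski dense in the complex one, so it meets this subset in a null set. Hence $\cl H(\cl S)\geq d/4$ almost surely.

\smallskip

The theorem follows with $C=3C_1+4$.
\end{proof}

\noindent{\bf Remark. } Since $1\leq\tg\leq\hat{\theta}\leq d$, Theorem \ref{th_random} determines, up to a constant factor, the supremum of $\hat{\theta}(\cl S)/\tg(\cl S)$ over $\cl S\subseteq M_d$ for odd $d$.

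\section{Open questions}\label{s_oq}

The factor $2$ is optimal in the inequality $\tg\leq2\kappa$, and Proposition \ref{p_nogo} shows that it cannot be removed by choosing another family of corners with the product rule. This does not exclude a different argument for the capacity itself.

\begin{question}
Is $c_0(\cl S)\leq\kappa(\cl S)$ for every non-commutative graph $\cl S$?
\end{question}

Our examples give a ratio of order $d$ between $\hat{\theta}$ and $\tg$, but the lower bounds we have proved for the ratio between $\theta$ and $\tg$ are only of order $\sqrt{d}$.

\begin{question}
What is the order of growth of the supremum of $\theta(\cl S)/\tg(\cl S)$ over all non-commutative graphs $\cl S\subseteq M_d$?
\end{question}

\end{document}
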